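# Perfect state transfer over distance $D$ costs $D^3/12$ edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Godsil asked in 2008 for the least number of edges in an unweighted graph with perfect state transfer over distance $D$. The known lower bounds are cubic in $D$, while all known constructions are exponential. We show that the least number of edges needed for perfect state transfer over distance at least $D$ is $D^3/12+O(D^2\log D)$. The least number of vertices is $\Theta(D^2)$, and one family of bipartite graphs attains both bounds.

## 1. Introduction

All graphs are finite, simple and unweighted. A graph with adjacency matrix $A$ has *perfect state transfer* (PST) between distinct vertices $u$ and $v$ at time $\tau$ if $|(e^{i\tau A})_{uv}|=1$.

Long paths have no PST between their ends, even when a potential is added to the diagonal of $A$ [9]. Kempton, Lippner and Yau [10] showed that a suitable potential gives arbitrarily good transfer on paths, and on many other graphs with an involution, but with no control on the time. Behind these results lies a basic question: how large must a uniformly coupled network be to carry a state exactly over distance $D$? Godsil [7, §8] asked this for the number of edges, and Severini [14] for the number of vertices.

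**Previous results.** Christandl et al. [1] showed that hypercubes and Cartesian powers of $P_3$ have PST at distance $D$, with $2^D$ and $3^{D/2}$ vertices respectively. Coutinho [3] and Kay [8] found smaller examples, still of exponential size.

In the other direction, Coutinho [4] proved that more than $D^3/54$ edges are needed. Osborne and Houck [13] obtained the lower bound $(1+o(1))D^3/24$, which is sharp for the weaker notion of peak state transfer. They record, in November 2026, that no family of polynomial size is known for PST. Coutinho and Guo [5, Problems 2.1 and 2.2] ask for a lower bound with exponent greater than 3, and for a family whose size is polynomial in the diameter.

**New results.** Throughout, put $\sigma=2$ if $D$ is even and $\sigma=1$ if $D$ is odd. Our main result is a construction.

**Theorem 1.** *For every $D\ge2$ there is a connected bipartite graph of diameter $D$ with PST at time $\pi\sqrt\sigma/2$ between two vertices at distance $D$. It has $O(D^2)$ vertices, maximum degree $O(D)$, and*
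$$\frac{D^3}{6\sigma}+O(D^2\log D)$$
*edges.*

The matching lower bounds follow quickly from known methods.

**Theorem 2.** *A graph with PST between vertices at distance $D$ has at least $D(D+1)(D+2)/12$ edges, at least $D^2/(\pi\sqrt2)$ vertices, and maximum degree at least $D/\sqrt2$. If it is bipartite and $D$ is odd, it has at least $D(D+1)(D+2)/6$ edges.*

**Corollary 3.**

1. *The least number of edges in a graph with PST at distance at least $D$ is $D^3/12+O(D^2\log D)$. For even $D$, the same holds for distance exactly $D$.*
2. *For distance exactly $D$, of either parity, the least numbers of edges and vertices are $\Theta(D^3)$ and $\Theta(D^2)$.*
3. *Among bipartite graphs with PST at odd distance $D$, the least number of edges is $D^3/6+O(D^2\log D)$.*

For the upper bound in part 1 with $D$ odd, apply Theorem 1 to $D+1$. The rest is immediate. Theorem 1 solves Problem 2.2 of [5] and disproves the bound proposed in Problem 2.1.

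**Method.** We realize the weighted path obtained from the hypercube as a quotient of a small graph with weighted vertices. This framework appears in [5, 8], and Coutinho and Guo suggested that it might yield polynomial size.

The difficulty is arithmetic. The vertex weights in layer $k$ must encode $\binom Dk$ exactly, and consecutive layers must be joined by a $0/1$ matrix. We use the Chinese remainder theorem to store this number in blocks of $O(\log D)$ vertices of small weight. We then find a signed integer solution of the required equations and move it close to a nonnegative real solution. Combining real solutions with short integer relations is a familiar strategy in design theory; see [11].

## 2. Lower bounds

We may assume that the graph is connected. The first estimate is a speed limit in the spirit of Lieb and Robinson [12]. It also shows that, at bounded transfer time, neither potentials nor imperfect fidelity can improve the orders $D^2$ and $D^3$ in Theorem 1.

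**Proposition 4.** *Let a graph have $n$ vertices and $m$ edges, let $u,v$ be at distance $D$, and let $\Phi$ be a real diagonal matrix. If $|(e^{i\tau(A+\Phi)})_{uv}|^2\ge p>0$ for some $\tau>0$, then*
$$n\ge \frac{pD^2}{2\tau},\qquad m\ge \frac{p^2D^3}{4\tau^2}.$$

*Proof.* Let $V_k$ be the set of vertices at distance $k$ from $u$, and let $m_k$ count the edges between $V_{k-1}$ and $V_k$. Let $X$ be the diagonal matrix equal to $\sum_{1\le j\le\min(k,D)}m_j^{-1/2}$ on $V_k$.

The block of $A$ from $V_{k-1}$ to $V_k$ has norm at most $\sqrt{m_k}$. Hence $[X,A+\Phi]=B-B^{\mathsf T}$ with $\|B\|\le1$, and the expectation of $X$ changes at rate at most 2. Therefore $p\sum_{k=1}^Dm_k^{-1/2}\le2\tau$.

We have $\sum m_k\le m$ and $\sum\sqrt{m_k}\le\sum(|V_{k-1}|+|V_k|)/2\le n$. The claims now follow from Hölder's inequality, which gives
$$D^2\le\sum m_k^{-1/2}\sum m_k^{1/2},\qquad D^3\le\Big(\sum m_k^{-1/2}\Big)^2\sum m_k.\qquad\square$$

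*Proof of Theorem 2.* Let $\tau$ be the least PST time between $u$ and $v$, and put $\gamma=\pi/\tau$. The *support* of $u$ is the set of eigenvalues whose eigenspaces are not orthogonal to $e_u$. We use three known facts.

- The differences of eigenvalues in the support generate the group $\gamma\mathbb Z$ [2, Theorem 2.4.4].
- We have $\gamma\ge\sqrt2$ [6, Theorem 14].
- If the graph is bipartite and $D$ is odd, the support consists of integers [2, Lemma 7.1.6]. In that case $\gamma\ge2$.

The vertex bound follows from Proposition 4. For the other bounds we sharpen the trace argument of [4]. The vectors $A^je_u$, $0\le j\le D$, are independent, so the support contains $D+1$ eigenvalues $\theta_0<\dots<\theta_D$. If there are $m$ edges, then
$$2m=\operatorname{tr}A^2\ge\frac1{D+1}\sum_{i<j}(\theta_j-\theta_i)^2\ge\gamma^2\,\frac{D(D+1)(D+2)}{12}.$$
The maximum degree is at least $(\theta_D-\theta_0)/2\ge\gamma D/2$. $\square$

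The rest of the paper proves Theorem 1.

## 3. Reduction to links

Write $|x|$ for the Euclidean norm of a positive vector $x$, and $|x|_1$ for the sum of its entries. Write $x^{(\ell)}$ for the concatenation of $\ell$ copies of $x$. Put
$$\beta_k=k(D+1-k)/\sigma\qquad(1\le k\le D).$$
These are integers, $\beta_{D+1-k}=\beta_k$, and $\sum_k\beta_k=D(D+1)(D+2)/(6\sigma)$.

Let $x,y$ be positive vectors. Our matrices $M$ have columns indexed by the coordinates of $x$ and rows by those of $y$. The *margins* of $M$ are $Mx$ and $M^{\mathsf T}y$. A *$\beta$-link from $x$ to $y$* is a matrix of nonnegative integers such that
$$Mx=cy,\qquad M^{\mathsf T}y=bx \tag{1}$$
for some $b,c>0$ with $bc=\beta$.

**Lemma 5.** *Let $f_0,\dots,f_D$ be positive vectors, where $f_0$ and $f_D$ have one coordinate each. Let $M_k$ be a $0/1$ $\beta_k$-link from $f_{k-1}$ to $f_k$. Form the graph whose $k$th layer is the set of coordinates of $f_k$, with layers $k-1$ and $k$ joined according to $M_k$. This graph is connected and bipartite, and has diameter $D$. Its two end vertices are at distance $D$ and have PST at time $\pi\sqrt\sigma/2$.*

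*Proof.* By (1), every vertex has a neighbor in each adjacent layer. So every vertex lies on a path of length $D$ between the ends. This gives the combinatorial claims.

Equation (1) implies $c|y|^2=b|x|^2$. Thus the unit vectors $\hat x,\hat y$ in the directions of $x,y$ satisfy $M\hat x=\sqrt\beta\,\hat y$ and $M^{\mathsf T}\hat y=\sqrt\beta\,\hat x$. Hence $A$ preserves the span of $\hat f_0,\dots,\hat f_D$ and acts on it as $\sigma^{-1/2}J$. Here $J$ is the adjacency matrix of the path with edge weights $\sqrt{k(D+1-k)}$.

The adjacency matrix of the $D$-cube acts as $J$ on the normalized indicators of its levels. The cube is a Cartesian power of $K_2$, so it has PST between antipodes at time $\pi/2$. Thus $|(e^{i\pi J/2})_{0D}|=1$. $\square$

We use three operations on a $\beta$-link $M$ from $x$ to $y$.

- **Transposition.** $M^{\mathsf T}$ is a $\beta$-link from $y$ to $x$.
- **Blow-up.** If all entries are at most $\ell$, replace $M_{ij}$ by an $\ell\times\ell$ circulant $0/1$ matrix with row sum $M_{ij}$. This gives a $0/1$ $\beta$-link from $x^{(\ell)}$ to $y^{(\ell)}$. Row and column sums are unchanged, and the total sum is multiplied by $\ell$.
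- **Row repetition.** Repeating every row $\ell$ times gives an $\ell\beta$-link from $x$ to $y^{(\ell)}$.

## 4. Arithmetic tools

### Signed integer solutions

**Lemma 6.** *Let $x,y$ be positive integer vectors and let $b,c$ be positive integers with $b|x|^2=c|y|^2$. Let $\Omega$ be a bipartite graph between rows and columns. Label row $i$ by $y_i$ and column $j$ by $x_j$. Suppose that for every prime power $P$, the vertices whose labels are not divisible by $P$ induce a connected or empty subgraph. Then (1) has an integer solution supported on $\Omega$, possibly with negative entries.*

*Proof.* Fix a prime $p$. The sets of vertices with labels not divisible by $p^e$ increase with $e$ and exhaust $\Omega$. Grow a rooted spanning tree by spanning these sets in turn. The $p$-adic valuation of the labels then never decreases from a parent to a child.

Give column $j$ the charge $bx_j^2$ and row $i$ the charge $-cy_i^2$. The total charge is zero. For a tree edge $ij$, let $\phi_{ij}$ be the charge of the component containing $j$ after that edge is deleted. Then
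$$\sum_j\phi_{ij}=cy_i^2,\qquad \sum_i\phi_{ij}=bx_j^2.$$
So the matrix $M_p$ with entries $\phi_{ij}/(y_ix_j)$ on the tree, and zero elsewhere, solves (1).

Suppose the end of $ij$ farther from the root has valuation $e$. All labels in its component are divisible by $p^e$, so $p^{2e}\mid\phi_{ij}$. The valuation of $y_ix_j$ is at most $2e$. Hence $M_p$ has a common denominator $d_p$ prime to $p$.

The numbers $d_p$ have greatest common divisor 1. Choose a finite integer combination $\sum t_pd_p=1$. Then $\sum t_pd_pM_p$ is an integer solution. $\square$

### Vectors with prescribed norm

Let $g\mid a$ be positive integers with $a/g\ge10$. Define the integer $\nu$ by $a/4<2^\nu g\le a/2$. A *gadget with unit $g$ and base $a$* is a vector consisting of:

- the *ruler* $\rho_t=a+(2^t-1)g$, for $0\le t\le\nu$;
- at most 41 *free entries*, which are multiples of $g$ in $[a/2,3a/2]$;
- any number of further copies of $a$.

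All its entries lie in $[a/2,3a/2]$, and their greatest common divisor is $g$.

**Lemma 7.** *If $g^2\mid n$ and $n/a^2\ge3\log_2(a/g)+50$, then some gadget with unit $g$ and base $a$ has squared norm $n$.*

*Proof.* By scaling, assume $g=1$. The ruler has squared norm at most $3a^2\log_2a$. If necessary, append the odd one of $a,a+1$, so that the remaining squared norm is even. Write this remainder as $40a^2+2ja^2+2w$, with integers $j\ge0$ and $0\le w<a^2$.

Split $w$ into five integers in $[0,a^2/4]$ and apply Lagrange's four-square theorem to each. This gives $w=z_1^2+\dots+z_{20}^2$ with $0\le z_t\le a/2$. Append the 40 numbers $a\pm z_t$ and $2j$ copies of $a$. $\square$

### Rounding

A *cluster* is a concatenation of gadgets for which some positive integer $Q$ is divisible by all the units and is at most each base. A cluster may be followed by a *bulk*. This is any number of copies of $2a$, where $a$ is one of the bases. Put $E=600^2$.

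**Lemma 8.** *Let $x,y$ be clusters, each possibly followed by a bulk. Let $R$ be a real matrix with the same margins as some integer matrix $M_0$. Then there is an integer matrix $M$ with these margins and with $|M_{ij}-R_{ij}|\le E$ for all $i,j$. If $R$ is integral on the bulk $\times$ bulk block, then $M=R$ on that block.*

*Proof.* We first find a basis $\mathcal B_x$ of the real space $x^\perp$, consisting of integer vectors, such that
$$\sum_{\xi\in\mathcal B_x}|\xi_j|\le600\quad\text{for every coordinate }j. \tag{2}$$
We view integer vectors in $x^\perp$ as linear relations among the entries of $x$. Suppose first that there is no bulk.

In a gadget, $\rho_{t+1}-\rho_t=2^tg$. By binary expansion with a larger top digit, every multiple of $g$ in $[0,3a/2]$ has an *expansion* $\sum_{t<\nu}\epsilon_t(\rho_{t+1}-\rho_t)$ with integers $0\le\epsilon_t\le12$. Take the following relations.

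1. In each ruler, $\rho_{t+2}-3\rho_{t+1}+2\rho_t=0$.
2. The entry $\rho_0$ and each free entry equal their expansions.
3. In each gadget, consecutive copies of $a$ are equal, starting from $\rho_0$.
4. The expansions of $Q$ in consecutive gadgets are equal.

A real vector satisfying relations 1–3 is proportional to $x$ on each gadget. Relation 4 makes the proportionality factors agree. So these relations span $x^\perp$. Their absolute coefficients at any coordinate sum to at most $6+13+41\cdot12+2+24=537$. Choose a basis among them.

If there is a bulk, add *bulk relations* stating that its first entry is twice the appropriate $\rho_0$, and that its consecutive entries are equal. This proves (2). The bulk relations restrict to a $\mathbb Z$-basis on the bulk coordinates, and the other relations vanish there.

Construct $\mathcal B_y$ in the same way. Since $R-M_0$ has zero margins,
$$R-M_0=\sum_{\eta\in\mathcal B_y,\ \xi\in\mathcal B_x}t_{\eta\xi}\,\eta\xi^{\mathsf T}$$
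with real coefficients. Put $M=M_0+\sum\lfloor t_{\eta\xi}\rfloor\eta\xi^{\mathsf T}$. It has the required margins, and (2) gives $|M_{ij}-R_{ij}|\le E$.

If $R$ is integral on the bulk block, then $t_{\eta\xi}$ is an integer whenever $\eta$ and $\xi$ are both bulk relations. Hence $M=R$ on that block. $\square$

**Corollary 9.** *Let $x,y$ be as in Lemma 8, each with greatest common divisor 1, and with entries in $[a/2,2a]$ and $[a'/2,2a']$ respectively. Suppose $|y|^2=\beta|x|^2$ for an integer $\beta$, and put*
$$\lambda=\left(\frac{\beta}{(|x|/a)^2\,(|y|/a')^2}\right)^{1/2}.$$
*If $\lambda\ge4E$, there is a $\beta$-link from $x$ to $y$ with $(b,c)=(\beta,1)$ and all entries at most $5\lambda$.*

*Proof.* Lemma 6, with $\Omega$ complete bipartite, gives an integer solution of (1). The real solution $R=yx^{\mathsf T}/|x|^2$ has entries in $[\lambda/4,4\lambda]$. Apply Lemma 8. $\square$

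We call $(|x|/a)^2$ the *width* of $x$ relative to the base $a$.

## 5. The layer vectors

Fix
$$L=(100E)^2,\qquad K=2L,\qquad k_0=K+2,\qquad k_1=\lceil D/2\rceil,$$
$$r=\lceil10K\log_2D\rceil,\qquad s=Sr.$$
Here $S$ is a positive integer constant, chosen in Step 3 of Section 6. Until then, implied constants do not depend on $S$. All estimates are uniform in $k$. We write $f\sim g$ for $f=(1+o(1))g$, and $f\asymp g$ when $f/g$ lies between positive constants.

We assume that $D$ is sufficiently large in terms of all these constants. Hypercubes cover the finitely many other values. By Lemma 7, a gadget of squared norm $n$ exists whenever
$$g\mid a,\qquad 10\le a/g\le D^K,\qquad g^2\mid n,\qquad n\ge ra^2. \tag{3}$$

We now define a vector $x_k$ for each $k_0\le k\le k_1$.

**Norms.** If $D$ is odd, let $(b_k,c_k)=(D+1-k,k)$. If $D$ is even, take the same pair and halve its even member. In both cases $b_kc_k=\beta_k$.

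The product $\prod_{j\le k}b_j/c_j$ equals $\binom Dk$, except when $D$ is even and $k$ is odd. Then it equals $\frac12\binom Dk$, which is an integer because $k\binom Dk=D\binom{D-1}{k-1}$. Since $L\mid c_K$, the numbers
$$n_k=\frac{(c_1\cdots c_{k_0})^2}{L}\prod_{j\le k}\frac{b_j}{c_j}$$
are integers. They satisfy
$$n_k\asymp\binom Dk,\qquad b_kn_{k-1}=c_kn_k,\qquad n_{k_0}=\frac{\beta_1\cdots\beta_{k_0}}L. \tag{4}$$

**Widths.** Put $\omega_{k_1}=4\sqrt{\beta_{k_1}}/L$, and define the earlier $\omega_k$ by
$$\omega_{k-1}\omega_k=16\beta_k/L^2. \tag{5}$$
In particular $\omega_{k_1-1}=\omega_{k_1}$. Since $\beta_k^2\ge\beta_{k-1}\beta_{k+1}$, downward induction gives $\sqrt{\beta_k}\le L\omega_k/4\le\sqrt{\beta_{k+1}}$ for $k<k_1$. Consequently
$$\omega_k\asymp\sqrt{kD},\qquad1\le\omega_k/\omega_{k-1}\le2. \tag{6}$$

**Moduli.** Let $q_1<q_2<\cdots$ be the primes greater than $D$. For large $D$ we have $q_1\le2D$ and $q_D\le D^2$. Let $T_k$ be the largest $T$ with
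$$(q_1\cdots q_T)^2\le\binom Dk\Big/D^{K-1}.$$
At $k=k_0$ the right side has order $D^3$. At each later step it is multiplied by a number in $[1,D]$. Also, $\log\binom Dk\le k\log(eD/k)\le2\sqrt{kD}$. Hence $T_k<D$ and
$$T_{k_0}=1,\qquad T_k-T_{k-1}\in\{0,1\},\qquad rT_k=O(\omega_k). \tag{7}$$

**Bases.** Fix $k$ and drop it from the notation. Put $Q=q_1\cdots q_T$. Up to constant factors, $n/Q^2$ lies between $D^{K-1}$ and $D^{K+3}$.

Let $a$ be the largest multiple of $Q$ not exceeding $\sqrt{n/\omega}$. Let $h$ be the largest multiple of $Q$ not exceeding $ar/(\omega\sqrt L)$. Then $D^{10}\le h/Q\le a/Q\le D^{K-2}$, and
$$n/a^2=\omega\,(1+O(D^{-10})),\qquad h\sim\frac{ar}{\omega\sqrt L}. \tag{8}$$

**The vector.** Let $x_k$ be the concatenation of the following parts.

- *Light gadgets* $\Gamma_t$, for $1\le t<T$. The gadget $\Gamma_t$ has unit $Q/q_t$ and base $h$. Its squared norm lies in $[rh^2,(r+1)h^2)$ and is congruent to $n$ modulo $q_t^2$.
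- The *hub* $H=\Gamma_T$. This is a gadget with unit $Q/q_T$, base $a$, and squared norm in $[ra^2,(r+4)a^2)$.
- The *buffer*, consisting of $s$ copies of $a$.
- The *bulk*, consisting of $N$ copies of $2a$.

These parts can be chosen so that
$$|x_k|^2=n_k.$$
Indeed, $h^2\ge Q^2$. So the Chinese remainder theorem gives an integer in $[rh^2,(r+1)h^2)$ that is $0$ modulo $(Q/q_t)^2$ and $n$ modulo $q_t^2$. By (3), it is the squared norm of a suitable $\Gamma_t$.

For $t<T$, every light gadget other than $\Gamma_t$ has all entries divisible by $q_t$. Therefore
$$n-\sum_{t<T}|\Gamma_t|^2-sa^2-4Na^2$$
is divisible by $(Q/q_T)^2$ for every integer $N$. Choose $N$ so that this number lies in $[ra^2,(r+4)a^2)$, and use (3) to obtain the hub.

Each $\Gamma_t$ has $O(r)$ entries. By (7) and (8), the concatenation $x^{\rm light}$ of the light gadgets has $O(\omega)$ entries, and
$$|x^{\rm light}|_1=O(ra),\qquad|x^{\rm light}|^2=O(r^2a^2/\omega),\qquad\tfrac23ra\le|H|_1\le3ra. \tag{9}$$
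It follows that $N=\omega/4+O(s)$. In particular $N$ is positive, and $x_k$ has $O(\omega)=O(D)$ entries.

The hub, buffer and bulk together form the *core*. It is a single gadget followed by a bulk.

If $D$ is odd, the parameters $n,\omega,T$ agree at $k_1-1$ and $k_1$. In that case we choose $x_{k_1}=x_{k_1-1}$.

## 6. Linking consecutive layers

**Proposition 10.** *For $k_0<k\le k_1$ there is a $\beta_k$-link from $x_{k-1}$ to $x_k$ whose entries are at most $L$ and sum to $\beta_k/L+O(D\log D)$.*

*Proof.* Write $x=x_{k-1}$, $y=x_k$, $b=b_k$ and $c=c_k$. Unprimed parameters refer to $x$ and primed ones to $y$. From $bn=cn'$, (5) and (8) we get
$$ca'\sim\frac{L\omega}4\,a,\qquad ba\sim\frac{L\omega'}4\,a',\qquad\frac{baa'}{n'}=\frac L4\,(1+O(D^{-10})). \tag{10}$$

**Step 1: a signed solution.** Let $\Omega$ consist of:

- all positions in a row of $H'$ or a column of $H$;
- the core $\times$ core block;
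- the blocks $\Gamma'_t\times\Gamma_t$ for $t<T$.

We check the hypothesis of Lemma 6. The two hubs have greatest common divisors $q_1\cdots q_{T-1}$ and $q_1\cdots q_{T'-1}$.

Suppose the prime power $P$ is none of $q_1,\dots,q_{T'-1}$. Then each hub contains a label not divisible by $P$. Each of these two vertices is adjacent to the whole opposite side, so the induced subgraph is connected.

Suppose instead that $P=q_t$ with $t<T'$. Then $t\le T$ by (7). The labels not divisible by $P$ lie in $\Gamma'_t$ and $\Gamma_t$, and both gadgets contain such labels. The block $\Gamma'_t\times\Gamma_t$ lies in $\Omega$. This includes the case $t=T$, where $\Gamma_T=H$. So the induced subgraph is again connected.

Lemma 6 gives an integer solution $M$ of (1) supported on $\Omega$. We now replace submatrices of $M$ by integer matrices with the same margins. Such replacements preserve (1).

**Step 2: the light rows and columns.** Fix $t<T'$ and put $\Lambda'=\Gamma'_t$. Put $\Lambda=\Gamma_t$ if $t<T$, and let $\Lambda$ be empty if $t=T$. Consider the rectangle
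$$(\Lambda'\cup H')\times(\Lambda\cup H).$$
It lies in $\Omega$. It contains every position of $\Omega$ in a row of $\Lambda'$ or a column of $\Lambda$. Both of its sides are clusters.

Define a real matrix $R$ on this rectangle, outside $H'\times H$, by
$$R_{ij}=\begin{cases}E&i\in\Lambda',\ j\in\Lambda,\\[2pt](cy_i-E|\Lambda|_1)/|H|_1&i\in\Lambda',\ j\in H,\\[2pt](bx_j-E|\Lambda'|_1)/|H'|_1&i\in H',\ j\in\Lambda.\end{cases}$$
Its margins agree with those of the current submatrix on $\Lambda'$ and $\Lambda$.

We can fill in $H'\times H$ so that all margins agree. Indeed, the missing margins $d,e$ are supported on the hubs. They satisfy $d\cdot H'=e\cdot H$, because they are the margins of a difference of two matrices. They are supplied by
$$\frac{d\,H^{\mathsf T}}{|H|^2}+\frac{H'e^{\mathsf T}}{|H'|^2}-(d\cdot H')\,\frac{H'H^{\mathsf T}}{|H|^2|H'|^2}.$$

By (8) and (10),
$$ch'\sim\frac{\sqrt L}4\,\frac{\omega}{\omega'}\,ra,\qquad bh\sim\frac{\sqrt L}4\,\frac{\omega'}{\omega}\,ra'.$$
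Also $|\Lambda|_1=o(ra)$ and $|\Lambda'|_1=o(ra')$. By (6) and (9), the two quotients in the definition of $R$ therefore lie in $[\sqrt L/50,\,2\sqrt L]=[2E,200E]$.

Apply Lemma 8 and replace the submatrix by the result. Its entries outside $H'\times H$ now lie in $[0,L]$.

Do this for each $t<T'$. The rectangles meet only in $H'\times H$. At the end, every entry in a light row or light column lies in $[0,L]$.

**Step 3: the core.** Let $x^\circ,y^\circ$ be the cores. The core submatrix of $M$ now has margins
$$d=cy^\circ-\delta,\qquad e=bx^\circ-\delta',$$
where $\delta$ and $\delta'$ are the contributions of the light columns and light rows. They are supported on $H'$ and $H$ respectively. By Step 2 and (9), their entries are $O(ra)$ and $O(ra')$. So (10) gives
$$d_i=cy_i\,(1+O(r/\omega)),\qquad e_j=bx_j\,(1+O(r/\omega)),$$
with no error on the bulks.

Put $F=d\cdot y^\circ=e\cdot x^\circ$. Since $cn'\asymp\omega^2aa'$, (9) gives
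$$F=cn'-c\,|y^{\rm light}|^2-\delta\cdot y^\circ=cn'\,(1+O(r^2/\omega^2)).$$
The real matrix $R^\circ=de^{\mathsf T}/F$ has margins $d,e$. By (10),
$$R^\circ_{ij}\sim\frac L4\cdot\frac{y_i}{a'}\cdot\frac{x_j}a.$$
Outside the bulk $\times$ bulk block, its entries therefore lie in $[L/17,4L/5]$. On that block they all equal $L+\varepsilon$ for a single number $\varepsilon=O(r^2/\omega^2)$.

Let $\xi$ equal $1$ on the bulk of $x$, $-2N/s$ on its buffer, and $0$ on its hub. Then $\xi\cdot x^\circ=0$. Define $\eta$ in the same way for $y$, and put
$$R=R^\circ-\varepsilon\,\eta\xi^{\mathsf T}.$$
This matrix has margins $d,e$ and equals $L$ on the bulk $\times$ bulk block. Its other entries differ from those of $R^\circ$ by $O(|\varepsilon|\,\omega^2/s^2)=O(S^{-2})$. Fix $S$ so that this difference is at most 1. Those entries then lie in $[E,L-E]$.

Lemma 8 gives an integer core submatrix with margins $d,e$ and entries in $[0,L]$, equal to $L$ on the bulk $\times$ bulk block. After this replacement, $M$ is a $\beta_k$-link with entries at most $L$.

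**Step 4: the sum of the entries.** By (5), the bulk $\times$ bulk block contributes
$$LNN'=L\omega\omega'/16+O(\omega s)=\beta_k/L+O(D\log D).$$
By (7), the rest of $\Omega$ has $O(\omega s+Tr^2)=O(D\log D)$ positions. Each carries an entry at most $L$. $\square$

## 7. The first layers

It remains to get from a single vertex to $x_{k_0}^{(L)}$.

**Proposition 11.** *There are positive vectors $f_0=(1),f_1,\dots,f_{k_0}=x_{k_0}^{(L)}$, each with $O(D\log D)$ entries, and $0/1$ $\beta_k$-links from $f_{k-1}$ to $f_k$ whose row and column sums are $O(D)$.*

*Proof.* Throughout this proof $k\le k_0$, so $\beta_k\asymp D$.

**Layers $1,\dots,K$.** Put $z_1=(1)$. Put $t_k=\beta_2\cdots\beta_k$ for $2\le k<K$, and $t_K=\beta_2\cdots\beta_K/L$. The last number is an integer because $L\mid\beta_K$. By (3), there is a gadget $z_k$ with unit 1, base $\lfloor\sqrt{t_k/r}\rfloor$ and squared norm $t_k$. Its width is asymptotic to $r$, so it has $O(r)$ entries.

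The column $z_2$ is itself a $\beta_2$-link from $z_1$ to $z_2$. For $3\le k\le K$, Corollary 9 applies to $z_{k-1}$ and $z_k$ with $\lambda\asymp\sqrt D/r$. It gives a $\beta_k$-link for $k<K$, and a $(\beta_K/L)$-link for $k=K$.

The entries of these links are $O(\sqrt D)$, hence at most $\beta_1$. Blow them all up by $\beta_1$, and then repeat the rows of the last one $L$ times. This gives the required links between
$$f_k=z_k^{(\beta_1)}\quad(1\le k<K),\qquad f_K=z_K^{(\beta_1L)}.$$
Their row and column sums are $O(r\sqrt D)$. The all-ones column is a $\beta_1$-link from $f_0$ to $f_1$.

**Layer $K+1$.** Put
$$w=\frac{\beta_{k_0}}{L\omega_{k_0}}\asymp\sqrt D,\qquad\mu=\left\lceil\sqrt{\frac{Lwr\beta_1}{\beta_{K+1}}}\right\rceil\asymp D^{1/4}\sqrt r,$$
$$n_*=\frac{\beta_1\cdots\beta_{K+1}}L,\qquad a_*=\left\lfloor\sqrt{n_*/w}\right\rfloor.$$
Split $z_K^{(\beta_1)}$ into clusters $X_1,\dots,X_\mu$, each consisting of $\lfloor\beta_1/\mu\rfloor$ or $\lceil\beta_1/\mu\rceil$ copies of $z_K$. Let $Y_j$ be a gadget with unit 1, base $a_*$ and squared norm $\beta_{K+1}|X_j|^2$. It exists by (3), because its width is asymptotic to $w/\mu$, which is much larger than $r$.

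Corollary 9 applies to $X_j$ and $Y_j$ with
$$\lambda^2\sim\frac{\beta_{K+1}}{(r\beta_1/\mu)(w/\mu)}\sim L.$$
It gives links with entries at most $L$, all with $(b,c)=(\beta_{K+1},1)$. Their direct sum is a $\beta_{K+1}$-link from $z_K^{(\beta_1)}$ to the concatenation $Y$ of the $Y_j$. Each $X_j$ and $Y_j$ has $O(D)$ entries, so the row and column sums are $O(D)$. Blow up by $L$ and put $f_{K+1}=Y^{(L)}$.

**Layer $K+2=k_0$.** The vector $Y$ is a cluster with greatest common divisor 1, squared norm $n_*$, and width asymptotic to $w$. Since $T_{k_0}=1$, the vector $x_{k_0}$ is a gadget with unit 1 followed by a bulk. By (4), its squared norm is $\beta_{k_0}n_*$.

Corollary 9 applies with $\lambda^2\sim\beta_{k_0}/(w\omega_{k_0})=L$. It gives a link with entries at most $L$ between vectors with $O(\sqrt D)$ entries. Blow it up by $L$. $\square$

## 8. Proof of Theorem 1

Use Proposition 11 for $k\le k_0$. For $k_0<k\le k_1$, put $f_k=x_k^{(L)}$ and blow up the link of Proposition 10 by $L$.

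For $k>k_1$, put $f_k=f_{D-k}$ and $M_k=M_{D+1-k}^{\mathsf T}$. This is consistent because $\beta_{D+1-k}=\beta_k$, and because $f_{k_1}=f_{k_1-1}$ when $D$ is odd. Lemma 5 gives a connected bipartite graph of diameter $D$ with the required PST.

A bounded number of layers at each end have $O(D\log D)$ vertices, and all other layers have $O(D)$. So there are $O(D^2)$ vertices. Every link has row and column sums $O(D)$, so the maximum degree is $O(D)$.

The first and last $k_0$ links contribute $O(D^2\log D)$ edges. Every other link $M_k$ contributes $\beta_k+O(D\log D)$. The total is
$$\sum_{k=1}^D\beta_k+O(D^2\log D)=\frac{D^3}{6\sigma}+O(D^2\log D).\qquad\square$$

## 9. What remains open

The result is asymptotic. Our constants are very large, and we have not tried to optimize them.

For distance exactly $D$ with $D$ odd, the leading constant for edges lies between $1/12$ and $1/6$. We do not know whether nonbipartite graphs can improve on $1/6$. We have also not determined the leading constant for vertices.

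Finally, the construction concerns the adjacency matrix. It does not decide whether Laplacian PST is possible in polynomial size. For that model, Osborne and Houck [13] prove an exponential lower bound when transfer is across the diameter and the distance partition is almost equitable.
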